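\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Ku}{\mathcal{K}u}
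\newcommand{\Db}{\mathsf{D}^{\mathrm{b}}}
\newcommand{\SKu}{\mathsf{S}_{\Ku(Y)}}
\newcommand{\Knum}{\mathrm{K}_{\mathrm{num}}}
\newcommand{\GLt}{\widetilde{\mathrm{GL}_2^+}(\R)}
\newcommand{\tw}[1]{\langle #1\rangle}
\newcommand{\tp}{\mathrm{top}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\MF}{MF}
\DeclareMathOperator{\ch}{ch}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Stability Conditions on the Kuznetsov Component\\
of Cubic Fivefolds, One Variable at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of Peize Liu's theorem that the Kuznetsov
component of every smooth cubic fivefold carries Serre-invariant Bridgeland
stability conditions, for one of which the Serre functor raises all phases by
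$7/3$. The proof is an induction on the number of variables of a cubic form,
carried out in its category of graded matrix factorizations and starting from
graded vector spaces. Each step extends a t-structure from a hyperplane by
Langton's algorithm and then tilts it once.
\end{abstract}

\tableofcontents

\section{Introduction}

A stability condition in the sense of Bridgeland \cite{Bri07} selects
semistable objects in a triangulated category, and is the starting point for
forming moduli spaces of them. On the Kuznetsov component of a Fano variety,
the most useful stability conditions are those compatible with the Serre
functor. For cubic 5-folds they were first found by Peize Liu \cite{Liu25}.
Two further constructions, which apply to many other hypersurfaces, are due to
Wu \cite{Wu26} and to Aravena--Liu--Tevelev \cite{ALT26}. The purpose of this
paper is to prove Liu's theorem by a much shorter argument.

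\subsection*{Main results}

Let $Y\subseteq\mathbb{P}^6$ be a smooth cubic hypersurface over $\C$. Its
\textbf{Kuznetsov component} is defined by the semi-orthogonal decomposition
\[
 \Db(Y)=\langle\,\Ku(Y),\,\cO_Y,\,\cO_Y(1),\,\cO_Y(2),\,\cO_Y(3)\,\rangle .
\]
We prove the following statement, which is \cite[Theorem 1.1]{Liu25}. As in
that paper, stability conditions are numerical and satisfy the support property
with respect to the full lattice $\Knum(\Ku(Y))$.

\begin{theorem}\label{thm:main}
For every smooth cubic 5-fold $Y$, there is a continuous family of stability
conditions $\sigma_{\beta,\alpha}$ on $\Ku(Y)$, indexed by an open subset of
$\R^2$, whose members are Serre-invariant and belong to one $\GLt$-orbit. In
this orbit there is a stability condition $\sigma_Y$ for which every semistable
object $E$ satisfies
\[
 \phi_{\sigma_Y}\bigl(\SKu(E)\bigr)=\phi_{\sigma_Y}(E)+\frac73 .
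\]
\end{theorem}

\paragraph{Matrix factorizations.}
Orlov's theorem identifies $\Ku(Y)$ with the category $\MF(f)$ of graded matrix
factorizations of the equation $f$ of $Y$. This category has an
auto-equivalence $\tw{1}$ whose third power is the shift and whose seventh
power is the Serre functor. It also has a central charge $Z$ with values in the
hexagonal lattice $\Z[\zeta]$, where $\zeta=e^{\ii\pi/3}$, and $\tw{1}$
multiplies $Z$ by $\zeta$. Both $\tw{1}$ and $Z$ are defined for an arbitrary
cubic form, and we deduce Theorem~\ref{thm:main} from a statement suited to
induction.

\begin{theorem}\label{thm:gepner}
Let $f$ be a cubic form in $n\geq0$ variables, possibly singular or zero. There
is a pre-stability condition $(\cP,Z)$ on $\MF(f)$ such that
$\cP(\phi)\tw{1}=\cP(\phi+\frac13)$ for all $\phi\in\R$.
\end{theorem}

\paragraph{The induction.}
We keep track of a single t-structure whose translates under $\tw{1}$ are
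nested. It has \emph{width $w$} if the objects lying between two consecutive
translates have central charges in a prescribed sector of angle $w\pi/3$. In
zero variables there is an obvious t-structure of width $1$. The proof then
consists of three statements.
\begin{enumerate}[nosep]
\item A t-structure of width $1$ for $f|_{x_n=0}$ induces one of width $2$ for
$f$ (Proposition~\ref{prop:extend}).
\item A t-structure of width $2$ has a tilt of width $1$
(Proposition~\ref{prop:tilt}).
\item A t-structure of width $1$ refines to the required slicing
(Proposition~\ref{prop:slicing}).
\end{enumerate}
Each of these needs some process to terminate. One integer-valued length
function, read off from $Z$, serves for all three (Lemma~\ref{lem:length}).

\subsection*{Background and related work}

\paragraph{Earlier proofs.}
The original proof \cite{Liu25} continues the work of \cite{BMMS12,BLMS23} on
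cubic 3-folds and 4-folds. It embeds $\Ku(Y)$ in a derived category of Clifford
modules on $\mathbb{P}^3$, establishes a Bogomolov--Gieseker inequality there,
and restricts a rotated tilt stability. Serre invariance requires separate
phase estimates, modelled on \cite{PY22}.

The proofs in \cite{Wu26,ALT26} use graded matrix factorizations, as we do, and
are the closest earlier work. Both first treat Fermat polynomials in many
variables. For this Wu uses stability conditions on products of elliptic
curves, while Aravena--Liu--Tevelev construct stability conditions on tensor
products of type $A$ quiver categories and apply the Thom--Sebastiani theorem.
After a descent along a finite group, both write $f$ as a sum of powers of
linear forms and pass \emph{down} from a Fermat hypersurface through successive
hyperplane sections.

Our induction passes \emph{up} from a hyperplane, so it needs no auxiliary
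stability condition to start from. It uses no Bogomolov--Gieseker inequality,
deformation theorem, tensor product of categories, equivariant descent or
Ind-completion. On the other hand, it relies on $\Z[\zeta]$ being discrete. We
do not recover the results of \cite{Wu26,ALT26} in other degrees, or their
mass--Hom bounds.

\paragraph{Gepner-type stability conditions.}
The symmetry in Theorem~\ref{thm:gepner} and the central charge $Z$ are those
of Toda's conjecture \cite{Tod14}, which builds on ideas of Walcher
\cite{Wal05} and others. Toda proved the conjecture for cubic surfaces, cubic
3-folds and general cubic 4-folds containing a plane \cite{Tod16}.

\paragraph{Sources of the method.}
The elementary modifications in Proposition~\ref{prop:extend} are those of
Langton \cite{Lan75}, which Abramovich--Polishchuk \cite{AP06} adapted to
t-structures. Extending a t-structure by one dimension and then tilting is also
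the pattern of Yucheng Liu's construction on a product with a curve
\cite{LiuY21}. Cutting a thin slice according to a central charge, as in
Proposition~\ref{prop:tilt}, goes back to \cite[\S7]{Bri07}. The manuscript
\cite{OAI26} on quintic 3-folds likewise refines a nested sequence of
t-structures to a slicing; there the sequence comes from a strong
Bogomolov--Gieseker inequality. What we add is the observation that Langton's
algorithm opens a gap in the degrees of the generators of a matrix
factorization, and that cutting at this gap produces truncation triangles.

\subsection*{Plan of the paper}

Section~\ref{sec:mf} collects the facts about matrix factorizations that we
need and computes the numerical K-group of $\Ku(Y)$. Section~\ref{sec:t}
contains the induction. In Section~\ref{sec:stab} we pass from t-structures to
stability conditions and prove Theorems~\ref{thm:gepner} and~\ref{thm:main}.

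\subsection*{Notations and conventions}

\begin{itemize}[nosep,leftmargin=1.2em]
\item The base field is $\C$. Subcategories are full, additive and closed under
isomorphism. Triangles are distinguished, and their third arrow is omitted. In
a triangle $A\to B\to C$ we call $A$ the \emph{fibre} of $B\to C$.
\item A \emph{t-structure} is a pair of subcategories
$(\mathcal U,\mathcal V)$ such that $\mathcal U[1]\subseteq\mathcal U$,
$\mathcal V[-1]\subseteq\mathcal V$, $\Hom(\mathcal U,\mathcal V)=0$, and each
object $E$ has a \emph{truncation triangle} $U\to E\to V$ with
$U\in\mathcal U$ and $V\in\mathcal V$. Each of $\mathcal U$, $\mathcal V$ is
then the $\Hom$-orthogonal of the other, and is closed under extensions.
\item A \emph{pre-stability condition} is a slicing $\cP$ together with a
homomorphism $Z\colon\mathrm{K}_0\to\C$ sending the non-zero objects of
$\cP(\phi)$ into $\R_{>0}e^{\ii\pi\phi}$. It is a \emph{stability condition} if
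$Z$ factors through $\Knum$ and, for some norm on $\Knum\otimes\R$, one has
$\|[E]\|\leq|Z(E)|$ for all semistable $E$. Here $\Knum$ is $\mathrm{K}_0$
modulo the classes $v$ with $\chi(-,v)=0$.
\item An auto-equivalence acts by
$\Phi\cdot(\cP,Z)=(\Phi\cP,Z\circ\Phi_*^{-1})$, and $(M,g)\in\GLt$ acts by
$(\cP,Z)\cdot(M,g)=(\cP\circ g,M^{-1}\circ Z)$. A stability condition is
\emph{Serre-invariant} if the Serre functor maps it into its own $\GLt$-orbit.
\item Sectors are measured in sextants:
$\Sigma(a,b]=\{re^{\ii\pi t/3}\mid r>0,\ a<t\leq b\}$. This set is closed under
addition when $b-a\leq3$.
\end{itemize}

\section{Matrix factorizations of cubic forms}\label{sec:mf}

\subsection{Weights and the central charge}

It is convenient to merge the two modules of a matrix factorization into one,
by doubling the grading.

\begin{setting}\label{set:mf}
Let $S=\C[x_1,\dots,x_n]$ with $\deg x_j=2$, let $\mm=(x_1,\dots,x_n)$, and let
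$f\in S_6$ be a cubic form. A \textbf{matrix factorization} of $f$ is a
finitely generated graded free $S$-module $E$ with an $S$-linear map
$\delta\colon E\to E$ of degree $3$ such that $\delta^2=f$. A \emph{chain map}
is an $S$-linear map of degree $0$ commuting with $\delta$. It is
\emph{null-homotopic} if it equals $\delta h+h\delta$ for an $S$-linear map $h$
of degree $-3$. We denote the homotopy category by $\MF(f)$.

Define $E\tw{j}$ by $E\tw{j}_m=E_{m+j}$, with the same $\delta$. The category
$\MF(f)$ is triangulated, with $E[1]=(E\tw{3},-\delta)$ and the usual mapping
cones, and short exact sequences of matrix factorizations give triangles. The
functor $\tw{1}$ is an exact auto-equivalence. Since $S$ lives in even degrees,
multiplying each $E_m$ by $(-1)^m$ is an isomorphism
$(E,\delta)\cong(E,-\delta)$. Hence
\[
 E[1]\cong E\tw{3}.
\]
\end{setting}

Setting $P^0_j=E_{2j}$ and $P^1_j=E_{2j+3}$ recovers the customary description
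$P^0\to P^1\to P^0(3)$, with variables of degree $1$. The customary degree
shift $(1)$ is our $\tw{2}$.

\begin{definition}
For $E\in\MF(f)$, the map $\delta$ squares to zero on the finite-dimensional
graded vector space $E/\mm E$. Let $b_m(E)$ be the dimension of its cohomology
in degree $-m$. The \textbf{weights} of $E$ are the integers $m$ with
$b_m(E)\neq0$, and the \textbf{central charge} of $E$ is
\[
 Z(E)=\sum_{m\in\Z}b_m(E)\,\zeta^m\in\Z[\zeta],\qquad \zeta=e^{\ii\pi/3}.
\]
\end{definition}

For a triangle $E'\to E\to E''$, the long exact cohomology sequence shows that
every weight of $E$ is a weight of $E'$ or of $E''$. As $\zeta^3=-1$, it also
gives $Z(E)=Z(E')+Z(E'')$. The functor $\tw{1}$ raises all weights by $1$, and
$Z(E\tw{1})=\zeta Z(E)$.

\begin{lemma}\label{lem:weights}
Let $E,F\in\MF(f)$.
\begin{enumerate}[nosep,label=\textup{(\arabic*)}]
\item If $E$ has no weights, then $E\cong0$.
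\item If every weight of $E$ exceeds every weight of $F$, then $\Hom(E,F)=0$.
\item If $c\in\Z$ is not a weight of $E$, then there is a triangle
$E^+\to E\to E^-$ in which all weights of $E^+$ are $>c$ and all weights of
$E^-$ are $<c$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first make the standard reduction to a minimal factorization
(cf.\ \cite{Eis80}). If $e\in E$ is homogeneous and $\delta e\notin\mm E$, then
$e$ and $\delta e$ are part of a homogeneous basis. They span a contractible
subfactorization, and dividing by it does not change the isomorphism class of
$E$. We may therefore assume that $\delta E\subseteq\mm E$. Then
$E=\bigoplus_m S\tw{m}^{\oplus b_m(E)}$ as a module, and similarly for $F$.
This proves (1). It also proves (2), because a map $S\tw{m}\to S\tw{m'}$ of
degree $0$ is an element of $S_{m'-m}$.

A component $S\tw{m}\to S\tw{m'}$ of $\delta$ is an element of $\mm$ of degree
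$m'-m+3$. When $m>c>m'$ this degree is at most $1$, so the component is zero.
Thus the summands with $m>c$ form a subfactorization $E^+$, and (3) holds with
$E^-=E/E^+$.
\end{proof}

\subsection{Restriction to a hyperplane}

\begin{setting}\label{set:hyp}
Suppose that $n\geq1$. Put $x=x_n$ and $R=\C[x_1,\dots,x_{n-1}]$, and write
$f=f_0+xq$ with $f_0\in R$ and $q\in S_4$. Restriction to the hyperplane $x=0$
is the exact functor
\[
 i^*\colon\MF(f)\to\MF(f_0),\qquad E\longmapsto E/xE .
\]
It commutes with $\tw{1}$ and preserves the numbers $b_m$, hence the weights
and $Z$. By Lemma~\ref{lem:weights}(1), it sends non-zero objects to non-zero
objects.
\end{setting}

\begin{lemma}\label{lem:vanishing}
If $\Hom(i^*E,i^*F\tw{-2k})=0$ for all $k\geq0$, then $\Hom(E,F)=0$.
\end{lemma}

\begin{proof}
A chain map $a\colon E\to F\tw{-2k}$ is null-homotopic modulo $x$. Lifting the
homotopy gives $a=\delta h+h\delta+xa'$, and $a'\colon E\to F\tw{-2k-2}$ is a
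chain map because $x$ is not a zero-divisor. Hence
$x^k\colon\Hom(E,F\tw{-2k})\to\Hom(E,F)$ is surjective for every $k\geq0$. Its
source vanishes for $k\gg0$ by Lemma~\ref{lem:weights}(2).
\end{proof}

The next lemma describes the left adjoint of $i^*$, which is a twist of the
usual push-forward.

\begin{lemma}\label{lem:adjoint}
For each $U\in\MF(f_0)$ there are an object $i_!U\in\MF(f)$ and a triangle
\begin{equation}\label{eq:unit}
 U\xrightarrow{\ \eta\ }i^*i_!U\longrightarrow U\tw{-1}
\end{equation}
such that $\varphi\mapsto i^*\varphi\circ\eta$ is an isomorphism
$\Hom(i_!U,E)\cong\Hom(U,i^*E)$ for every $E\in\MF(f)$.
\end{lemma}

\begin{proof}
Put $U_S=U\otimes_RS$ and define
\[
 i_!U=U_S\oplus U_S\tw{-1},\qquad
 \delta(u,u')=(\delta u+qu',\ xu-\delta u').
\]
This map has degree $3$ and square $f_0+xq=f$. Modulo $x$ the first summand is
a subfactorization, which gives \eqref{eq:unit}.

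A map $(a,b)\colon i_!U\to E$ of degree $0$ is a chain map if and only if
\[
 \delta a-a\delta=xb\qquad\text{and}\qquad\delta b+b\delta=qa .
\]
The first equation implies the second, as it gives
$x(\delta b+b\delta)=\delta^2a-a\delta^2=xqa$. So chain maps $i_!U\to E$
correspond bijectively to $S$-linear maps $a\colon U_S\to E$ of degree $0$
whose reduction $\bar a\colon U\to i^*E$ is a chain map. Every chain map
$U\to i^*E$ arises in this way, because $U_S$ is free. Finally, the
null-homotopic map given by a homotopy $(h,h')$ has first component
$\delta h+h\delta+xh'$. Hence $(a,b)$ is null-homotopic if and only if $\bar a$
is.
\end{proof}

\subsection{The Kuznetsov component and its numerical K-group}

We quote the comparison between matrix factorizations and sheaves.

\begin{proposition}[{\cite[Theorem 3.11]{Orl09}, \cite[Theorem 3.8]{KST09}}]
\label{prop:orlov}
Let $f$ be a form of degree $d<n$ defining a smooth hypersurface
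$Y\subseteq\mathbb{P}^{n-1}$. The homotopy category of graded matrix
factorizations of $f$ is equivalent, as a triangulated category, to
$\langle\cO_Y,\dots,\cO_Y(n-d-1)\rangle^\perp\subseteq\Db(Y)$. Its Serre
functor is $(d-n)[n-2]$.
\end{proposition}

For a smooth cubic 5-fold $Y=\{f=0\}$, we identify $\Ku(Y)$ with $\MF(f)$ from
now on. Taking $d=3$ and $n=7$ gives
\begin{equation}\label{eq:serre}
 \SKu(E)\cong E\tw{-8}[5]\cong E\tw{7}.
\end{equation}

\begin{lemma}\label{lem:knum}
Let $Y$ be a smooth cubic 5-fold. Then $\Knum(\Ku(Y))\cong\Z^2$, and $Z$
induces an $\R$-linear isomorphism $\Knum(\Ku(Y))\otimes\R\cong\C$.
\end{lemma}

\begin{proof}
Start from the factorization $(\C,0)$ in zero variables and apply
Lemma~\ref{lem:adjoint} seven times. The resulting object $K\in\MF(f)$
satisfies $\dim\Hom(K\tw{m},E)=b_m(E)$ for all $m$ and $E$. Therefore
\[
 Z(E)=\chi(K,E)+\zeta\,\chi(K\tw{1},E)+\zeta^2\chi(K\tw{2},E),
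\]
and $Z$ factors through $\Knum(\Ku(Y))$. By \eqref{eq:unit} we have
$Z(K)=(1+\zeta^{-1})^7\neq0$, so $Z(K)$ and $Z(K\tw{1})$ span $\C$ over $\R$.

It remains to see that $\Knum(\Ku(Y))$ is generated by two elements. By the
Lefschetz hyperplane theorem and Poincar\'e duality, the classes $\ch(\cO_Y(k))$
with $0\leq k\leq5$ span $\mathrm{H}^{\mathrm{even}}(Y,\Q)$. By Riemann--Roch,
the numerical class of $v\in\mathrm{K}_0(\Ku(Y))$ is thus determined by the six
integers $\chi(\cO_Y(k),v)$. The first four of them vanish, so $\Knum(\Ku(Y))$
is a quotient of a subgroup of $\Z^2$.
\end{proof}

\section{Constructing t-structures}\label{sec:t}

\subsection{Width and length}

Let $f$ be any cubic form and let $\cD=\MF(f)$. Given a t-structure
$(\cD_{>0},\cD_{\leq0})$ on $\cD$ and $j\in\Z$, put
\[
 \cD_{>j}=\cD_{>0}\tw{j},\qquad \cD_{\leq j}=\cD_{\leq0}\tw{j},\qquad
 \cD_j=\cD_{>j-1}\cap\cD_{\leq j}.
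\]
Each pair $(\cD_{>j},\cD_{\leq j})$ is a t-structure, and the shift $[1]$
raises all indices by $3$.

\begin{definition}\label{def:width}
Let $w\in\{1,2\}$. The t-structure has \textbf{width $w$} if
\begin{enumerate}[nosep,label=(\roman*)]
\item $\cD_{>1}\subseteq\cD_{>0}$, or equivalently
$\cD_{\leq0}\subseteq\cD_{\leq1}$;
\item every object lies in $\cD_{>-j}\cap\cD_{\leq j}$ for $j\gg0$;
\item $Z(E)\in\Sigma(-w,0]$ for every non-zero $E\in\cD_0$.
\end{enumerate}
\end{definition}

Our aim in this section is the following existence statement.

\begin{theorem}\label{thm:width}
For every cubic form $f$, the category $\MF(f)$ has a t-structure of width $1$.
\end{theorem}

We begin with some formal properties of a t-structure of width $w\in\{1,2\}$.
Non-zero objects of $\cD_j$ have central charge in $\Sigma(j-w,j]$. Let
$a\leq j\leq b$ and $E\in\cD_{>a}\cap\cD_{\leq b}$. Rotating the truncation
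triangle of $E$ at $j$ shows that its outer terms also lie in
$\cD_{>a}\cap\cD_{\leq b}$. Hence $E$ is an iterated extension of objects of
$\cD_b,\dots,\cD_{a+1}$. In particular, the category
\[
 \cA=\cD_{>-3}\cap\cD_{\leq0}
\]
is the heart of a bounded t-structure, and each of its objects has a filtration
whose successive factors lie in $\cD_0$, $\cD_{-1}$, $\cD_{-2}$.

For $E\in\cD_{\leq0}$, let $E^{\tp}\in\cD_0$ be the first term of the
truncation triangle of $E$ at $-1$. If $E\in\cA$, this is the first step of the
above filtration. Define the \textbf{length} of $E$ by
\[
 \ell(E)=2\Re\bigl(\zeta Z(E^{\tp})\bigr).
\]

\begin{lemma}\label{lem:length}
The function $\ell$ takes values in $\Z_{\geq0}$, and is positive on the
non-zero objects of $\cD_0$. If $F\to E\to E'$ is a triangle with $F\in\cD_0$
and $E,E'\in\cD_{\leq0}$, then $\ell(E)=\ell(F)+\ell(E')$.
\end{lemma}

\begin{proof}
The function $2\Re$ is integral on $\Z[\zeta]$ and positive on $\Sigma(-1,1]$,
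which proves the first assertion. Since $F$ and $F[1]$ lie in $\cD_{>-1}$, the
map $\Hom(E',G)\to\Hom(E,G)$ is bijective for all $G\in\cD_{\leq-1}$. So $E$
and $E'$ have isomorphic truncations in $\cD_{\leq-1}$, and
$Z(E^{\tp})-Z((E')^{\tp})=Z(E)-Z(E')=Z(F)$.
\end{proof}

\subsection{Extending a t-structure from a hyperplane}

\begin{proposition}\label{prop:extend}
In Setting~\ref{set:hyp}, let $(\cT_{>0},\cT_{\leq0})$ be a t-structure of
width $1$ on $\cT=\MF(f_0)$. Then
\begin{align*}
 \cD_{\leq0}&=\{E\mid i^*E\in\cT_{\leq0}\},\\
 \cD_{>0}&=\{E\mid i^*E\in\cT_{>-1}\text{ and }\Hom(E,\cD_{\leq0})=0\}
\end{align*}
define a t-structure of width $2$ on $\cD=\MF(f)$.
\end{proposition}

\begin{proof}
Both subcategories are closed under extensions. We have
$\cD_{\leq0}\tw{-1}\subseteq\cD_{\leq0}$, and hence
$\cD_{>0}\tw{1}\subseteq\cD_{>0}$. This gives condition (i) of
Definition~\ref{def:width} and the required closure under shifts. By
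Lemmas~\ref{lem:vanishing} and~\ref{lem:adjoint} respectively, $\cD_{>0}$
contains
\begin{enumerate}[nosep,label=(\alph*)]
\item every object $E$ with $i^*E\in\cT_{>0}$;
\item every object $i_!U$ with $U\in\cT_{>0}$.
\end{enumerate}
Condition (ii) follows from (a) and the same condition for $\cT$. If
$0\neq E\in\cD_0$, then $i^*E$ is a non-zero object of
$\cT_{>-2}\cap\cT_{\leq0}$. It is an extension of objects of $\cT_0$ and
$\cT_{-1}$, so $Z(E)=Z(i^*E)\in\Sigma(-2,0]$. This is condition (iii). It
remains to construct a truncation triangle for a given $E\in\cD$.

\medskip\noindent\textbf{Step 1: Elementary modifications.}
We define a sequence $E=E_0\to E_1\to\cdots$ in $\cD$. Given $E_k$, take the
truncation triangle
\begin{equation}\label{eq:trunc}
 U_k\xrightarrow{\ u_k\ }i^*E_k\longrightarrow V_k,\qquad
 U_k\in\cT_{>0},\quad V_k\in\cT_{\leq0}.
\end{equation}
By Lemma~\ref{lem:adjoint}, $u_k=i^*\varphi_k\circ\eta$ for a morphism
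$\varphi_k\colon i_!U_k\to E_k$. Let $E_{k+1}$ be the cone of $\varphi_k$. The
octahedral axiom for $i^*\varphi_k\circ\eta$, together with \eqref{eq:unit},
gives a triangle
\[
 U_k\tw{-1}\longrightarrow V_k\longrightarrow i^*E_{k+1}.
\]
Applying the octahedral axiom to the composite $V_k\to i^*E_{k+1}\to V_{k+1}$,
we obtain an object $F_k$ and two triangles
\begin{equation}\label{eq:two}
 F_k\longrightarrow V_k\longrightarrow V_{k+1},\qquad\qquad
 U_k\tw{-1}\longrightarrow F_k\longrightarrow U_{k+1}.
\end{equation}
The first shows that $F_k\in\cT_{\leq0}$, and the second that
$F_k\in\cT_{>-1}$. Thus $F_k\in\cT_0$, and Lemma~\ref{lem:length} for $\cT$
gives $\ell(V_k)=\ell(F_k)+\ell(V_{k+1})$. The non-negative integers
$\ell(V_k)$ are eventually constant, so there is $k_0$ with $F_k=0$ for all
$k\geq k_0$. Now \eqref{eq:two} yields
\begin{equation}\label{eq:drift}
 V_{k+1}\cong V_k,\qquad U_{k+1}\cong U_k\tw{-1}[1]\cong U_k\tw{2}
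 \qquad\text{for all }k\geq k_0 .
\end{equation}

\medskip\noindent\textbf{Step 2: Cutting at a gap.}
Choose an integer $c$ larger than every weight of $V_{k_0}$. By
\eqref{eq:drift} we can fix $k\geq k_0$ such that all weights of $U_k$ are $>c$,
while all weights of $V_k$ are $<c$. Then $c$ is not a weight of $i^*E_k$, so
it is not a weight of $E_k$. Let $E^+\to E_k\to E^-$ be the triangle given by
Lemma~\ref{lem:weights}(3).

Compare its restriction $i^*E^+\to i^*E_k\to i^*E^-$ with \eqref{eq:trunc}. By
Lemma~\ref{lem:weights}(2), and because $[-1]$ lowers weights, both $i^*E^+$
and $U_k$ represent the functor $\Hom(-,i^*E_k)$ on the subcategory of objects
with all weights $>c$. Hence $i^*E^+\cong U_k$, and dually $i^*E^-\cong V_k$.
It follows that $E^-\in\cD_{\leq0}$, and that $E^+\in\cD_{>0}$ by (a). The
fibre of the composite
\[
 E=E_0\longrightarrow E_1\longrightarrow\cdots\longrightarrow E_k
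 \longrightarrow E^-
\]
is an iterated extension of the fibres $i_!U_0,\dots,i_!U_{k-1},E^+$ of the
individual arrows. By (b) it lies in $\cD_{>0}$, so we have found a truncation
triangle for $E$.
\end{proof}

\subsection{Tilting}

Recall the construction of Happel--Reiten--Smal\o\
\cite[Proposition I.2.1]{HRS96}. Let $(\mathcal U,\mathcal V)$ be a
t-structure, and let $(\cG,\cF)$ be a torsion pair in the heart
$\cA=\mathcal U[-1]\cap\mathcal V$. Then there is a t-structure
$(\mathcal U',\mathcal V')$ in which $\mathcal U'$ consists of the objects $E$
admitting a triangle $E'\to E\to G$ with $E'\in\mathcal U$ and $G\in\cG$. It
satisfies $\mathcal V'\cap\cA=\cF$.

\begin{proposition}\label{prop:tilt}
If $\cD=\MF(f)$ has a t-structure of width $2$, then it has one of width $1$.
\end{proposition}

\begin{proof}
We cut $\cD_0$ along the ray bisecting $\Sigma(-2,0]$. Put
$d(E)=\Im(\zeta Z(E))$. The non-zero objects of $\cD_{-1}$ and $\cD_{-2}$ have
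$\zeta Z\in\Sigma(-3,0]$, hence $d\leq0$. Therefore
\begin{equation}\label{eq:deg}
 d(E/E^{\tp})\leq0\qquad\text{for all }E\in\cA .
\end{equation}

\noindent\textbf{Step 1: A torsion pair.}
Let $\cG\subseteq\cA$ consist of the objects all of whose non-zero quotients
have $d>0$. It is closed under quotients and extensions, and
$\cG\subseteq\cD_0$ by \eqref{eq:deg}. Let $\cF\subseteq\cA$ consist of the
objects with no non-zero subobject in $\cG$. Then $\Hom(\cG,\cF)=0$.

Given $E\in\cA$, every subobject $G\in\cG$ of $E$ has $\ell(G)\leq\ell(E)$ by
Lemma~\ref{lem:length}. Choose one of maximal length. If $E/G$ had a non-zero
subobject in $\cG$, its preimage in $E$ would be an object of $\cG$ of greater
length. So $E/G\in\cF$, and $(\cG,\cF)$ is a torsion pair.

We claim that $d\leq0$ on $\cF\cap\cD_0$. If not, choose $E\in\cF\cap\cD_0$ of
minimal length with $d(E)>0$. As $E\notin\cG$, it has a non-zero quotient $E/N$
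with $d(E/N)\leq0$. Then $N^{\tp}\in\cF\cap\cD_0$, and \eqref{eq:deg} gives
$d(N^{\tp})\geq d(N)\geq d(E)>0$. The non-zero object $E/N^{\tp}\in\cA$ is the
cone of a morphism in $\cD_{>-1}$, so it lies in $\cD_0$. By
Lemma~\ref{lem:length} we get $\ell(N^{\tp})<\ell(E)$, a contradiction. Thus,
for non-zero $E$,
\begin{equation}\label{eq:halves}
 E\in\cG\ \Longrightarrow\ Z(E)\in\Sigma(-1,0],\qquad
 E\in\cF\cap\cD_0\ \Longrightarrow\ Z(E)\in\Sigma(-2,-1].
\end{equation}

\noindent\textbf{Step 2: The tilted t-structure.}
Tilt $(\cD_{>0},\cD_{\leq0})$ at $(\cG,\cF)$. Denote the result by
$(\cD'_{>-1},\cD'_{\leq-1})$, and its image under $\tw{j+1}$ by
$(\cD'_{>j},\cD'_{\leq j})$. Since $\cG\subseteq\cD_0$, we have
\[
 \cD_{>j+1}\subseteq\cD'_{>j}\subseteq\cD_{>j},\qquad\text{and hence}\qquad
 \cD_{\leq j}\subseteq\cD'_{\leq j}\subseteq\cD_{\leq j+1}.
\]
Conditions (i) and (ii) for $(\cD'_{>0},\cD'_{\leq0})$ follow.

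Let $E$ be a non-zero object of $\cD'_0=\cD'_{>-1}\cap\cD'_{\leq0}$. Take a
triangle $E'\to E\to G$ with $E'\in\cD_{>0}$ and $G\in\cG$. Both $G[-1]$ and
$E$ lie in $\cD'_{\leq0}$, so $E'$ does too. Therefore
\[
 E'\tw{-1}\in\cD_{>-1}\cap\cD'_{\leq-1}=\cD_0\cap\cF .
\]
By \eqref{eq:halves}, each of $E'$ and $G$ is either the zero object or has
central charge in $\Sigma(-1,0]$. Hence $Z(E)\in\Sigma(-1,0]$, which is
condition (iii) with $w=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:width}]
We argue by induction on the number $n$ of variables. For $n=0$, every object
is a direct sum of objects $\C\tw{m}$. The objects with all weights $>0$ and
those with all weights $\leq0$ form a t-structure. It has width $1$, because
$\cD_0$ consists of the objects $\C^{\oplus r}$ and $Z(\C^{\oplus r})=r$. The
inductive step is Proposition~\ref{prop:extend} followed by
Proposition~\ref{prop:tilt}.
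\end{proof}

\section{Stability conditions and Serre invariance}\label{sec:stab}

\subsection{From t-structures to slicings}

We use Bridgeland's criterion for the Harder--Narasimhan property, with phases
shifted by $1$.

\begin{proposition}[{\cite[Propositions 2.4 and 5.3]{Bri07}}]\label{prop:bri}
Let $\cA$ be the heart of a bounded t-structure, and let
$Z\colon\mathrm{K}_0(\cA)\to\C$ be a homomorphism such that each non-zero
$E\in\cA$ has $Z(E)\in\R_{>0}e^{\ii\pi\phi(E)}$ with $\phi(E)\in(-1,0]$.
Suppose that $\cA$ contains no infinite chain of either of the following forms:
\begin{enumerate}[nosep,label=\textup{(\alph*)}]
\item $E_1\supseteq E_2\supseteq\cdots$ with $\phi(E_1)<\phi(E_2)<\cdots$;
\item $E_1\twoheadrightarrow E_2\twoheadrightarrow\cdots$ with
$\phi(E_1)>\phi(E_2)>\cdots$.
\end{enumerate}
Then the $Z$-semistable objects of $\cA$ and their shifts define a
pre-stability condition $(\cP,Z)$ with $\cP(-1,0]=\cA$.
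\end{proposition}

Theorem~\ref{thm:gepner} is the combination of Theorem~\ref{thm:width} and the
next result.

\begin{proposition}\label{prop:slicing}
A t-structure of width $1$ on $\cD=\MF(f)$ gives a pre-stability condition
$(\cP,Z)$ with $\cP(\phi)\tw{1}=\cP(\phi+\frac13)$ for all $\phi\in\R$.
\end{proposition}

\begin{proof}
\textbf{Step 1: Harder--Narasimhan filtrations.}
A non-zero object of $\cA$ has factors in $\cD_0$, $\cD_{-1}$, $\cD_{-2}$, so
its central charge lies in $\Sigma(-3,0]$. If its central charge is real, then
the last two factors vanish and the object lies in $\cD_0$.

Suppose that there is a chain as in Proposition~\ref{prop:bri}. The additive
function $-\Im Z$ takes values in $\frac{\sqrt3}{2}\Z_{\geq0}$ on $\cA$, so we
may assume that it is constant along the chain. In case (a), the quotient
$E_1/E_2$ then has the maximal phase $0$. This forces
$\phi(E_2)\leq\phi(E_1)$, a contradiction. In case (b), the kernel of each
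$E_k\twoheadrightarrow E_{k+1}$ is a non-zero object of $\cD_0$. By
Lemma~\ref{lem:length} the non-negative integers $\ell(E_k)$ decrease strictly,
which is impossible. We obtain a pre-stability condition $(\cP,Z)$.

\medskip\noindent\textbf{Step 2: Compatibility with $\tw{1}$.}
The non-zero factors in the three-step filtration of an object of $\cA$ have
strictly decreasing phases, so a semistable object has only one such factor.
Applying shifts, we find that $\cP(\frac{j-1}3,\frac j3]\subseteq\cD_j$ for all
$j\in\Z$. Hence $\cP(\frac j3,\infty)\subseteq\cD_{>j}$ and
$\cP(-\infty,\frac j3]\subseteq\cD_{\leq j}$. Taking orthogonals gives the
opposite inclusions, and therefore
\[
 \cP\bigl(\tfrac{j-1}3,\tfrac j3\bigr]=\cD_j .
\]
It follows that a non-zero $E\in\cD_j$ fails to be semistable if and only if
there is a triangle
\[
 E'\to E\to E''\quad\text{with}\quad E',E''\in\cD_j\quad\text{and}\quad
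 \Im\bigl(Z(E')\overline{Z(E'')}\bigr)>0 .
\]
Indeed, such a triangle is a destabilizing short exact sequence in a shift of
$\cA$. Conversely, if $E$ is not semistable, take for $E'$ its first
Harder--Narasimhan factor. The functor $\tw{1}$ identifies $\cD_j$ with
$\cD_{j+1}$ and multiplies $Z$ by $\zeta$, so this criterion holds for $E$
exactly when it holds for $E\tw{1}$. Thus
$\cP(\phi)\tw{1}=\cP(\phi+\frac13)$.
\end{proof}

\subsection{The cubic 5-fold}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\sigma_Y=(\cP,Z)$ be the pre-stability condition on $\Ku(Y)\simeq\MF(f)$
given by Theorem~\ref{thm:gepner}. By Lemma~\ref{lem:knum}, $Z$ is numerical
and $v\mapsto|Z(v)|$ is a norm on $\Knum(\Ku(Y))\otimes\R$. The support
property holds for this norm, so $\sigma_Y$ is a stability condition. By
\eqref{eq:serre},
\[
 \SKu\bigl(\cP(\phi)\bigr)=\cP\bigl(\phi+\tfrac73\bigr)\qquad\text{and}\qquad
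 Z(\SKu E)=\zeta^7Z(E).
\]
This proves the formula for phases. It also says that
$\SKu\cdot\sigma_Y=\sigma_Y\cdot\tilde s$, where $\tilde s\in\GLt$ is
multiplication by $\zeta^7$ lifted to $\phi\mapsto\phi+\frac73$. The two
actions commute, so for every $\tilde g\in\GLt$ we have
\[
 \SKu\cdot(\sigma_Y\cdot\tilde g)
 =(\sigma_Y\cdot\tilde g)\cdot(\tilde g^{-1}\tilde s\,\tilde g).
\]
Hence every point of the orbit of $\sigma_Y$ is Serre-invariant.

Finally, for $(\beta,\alpha)\in\R\times\R_{>0}$, let
$M_{\beta,\alpha}\in\mathrm{GL}_2^+(\R)$ be the map fixing $1$ and sending
$\beta+\ii\alpha$ to $\ii$. Let $\tilde g_{\beta,\alpha}$ be its lift fixing
the phase $0$. Then
\[
 \sigma_{\beta,\alpha}=\sigma_Y\cdot\tilde g_{\beta,\alpha}
\]
has heart $\cP(0,1]$ and central charge $\Re Z+(\beta+\ii\alpha)\Im Z$. These
stability conditions are pairwise distinct, depend continuously on
$(\beta,\alpha)$, and lie in the orbit of $\sigma_Y=\sigma_{0,1}$.
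\end{proof}

The two consequences drawn from the phase formula in \cite[\S5.3]{Liu25}
follow in the same way here.

\begin{corollary}
The stability condition $\sigma_Y$ has global dimension $7/3$. It is of Gepner
type for the rotation functor $\mathsf{O}\cong\SKu^{-1}[3]$: this functor
raises phases by $2/3$ and multiplies $Z$ by $e^{2\pi\ii/3}$.
\end{corollary}

\begin{proof}
If $E$ and $F$ are semistable and $\Hom(E,F)\neq0$, then
$\Hom(F,\SKu E)\neq0$, so $\phi(F)-\phi(E)\leq\frac73$. Equality is attained by
$F=\SKu E$. The second assertion holds because $\mathsf{O}E\cong E\tw{2}$.
\end{proof}

\begin{remark}
By \cite[Theorem 6.8]{ALT26}, the Serre-invariant stability conditions on
$\Ku(Y)$ form a single $\GLt$-orbit. The orbit constructed above is therefore
the one obtained from Clifford modules in \cite{Liu25}, and the results of that
paper on moduli spaces apply to it. This comparison is not used in our proof.
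\end{remark}

\begin{thebibliography}{BMMS12}

\bibitem[AP06]{AP06}
D.~Abramovich and A.~Polishchuk,
\emph{Sheaves of t-structures and valuative criteria for stable complexes},
J. Reine Angew. Math. \textbf{590} (2006), 89--130.

\bibitem[ALT26]{ALT26}
A.~Aravena, P.~Liu and J.~Tevelev,
\emph{Gepner stability conditions on hypersurface categories},
arXiv:2611.05350.

\bibitem[BLMS23]{BLMS23}
A.~Bayer, M.~Lahoz, E.~Macr\`i and P.~Stellari,
\emph{Stability conditions on Kuznetsov components},
Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{56} (2023), 517--570.

\bibitem[BMMS12]{BMMS12}
M.~Bernardara, E.~Macr\`i, S.~Mehrotra and P.~Stellari,
\emph{A categorical invariant for cubic threefolds},
Adv. Math. \textbf{229} (2012), 770--803.

\bibitem[Bri07]{Bri07}
T.~Bridgeland,
\emph{Stability conditions on triangulated categories},
Ann. of Math. \textbf{166} (2007), 317--345.

\bibitem[Eis80]{Eis80}
D.~Eisenbud,
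\emph{Homological algebra on a complete intersection, with an application to
group representations},
Trans. Amer. Math. Soc. \textbf{260} (1980), 35--64.

\bibitem[HRS96]{HRS96}
D.~Happel, I.~Reiten and S.~O.~Smal\o,
\emph{Tilting in abelian categories and quasitilted algebras},
Mem. Amer. Math. Soc. \textbf{120} (1996), no.~575.

\bibitem[KST09]{KST09}
H.~Kajiura, K.~Saito and A.~Takahashi,
\emph{Triangulated categories of matrix factorizations for regular systems of
weights with $\varepsilon=-1$},
Adv. Math. \textbf{220} (2009), 1602--1654; arXiv:0708.0210.

\bibitem[Lan75]{Lan75}
S.~G.~Langton,
\emph{Valuative criteria for families of vector bundles on algebraic varieties},
Ann. of Math. \textbf{101} (1975), 88--110.

\bibitem[Liu25]{Liu25}
P.~Liu,
\emph{Stability conditions and moduli spaces on the Kuznetsov component of
cubic fivefolds},
arXiv:2509.21454.

\bibitem[LiuY21]{LiuY21}
Y.~Liu,
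\emph{Stability conditions on product varieties},
J. Reine Angew. Math. \textbf{770} (2021), 135--157.

\bibitem[OAI26]{OAI26}
OpenAI,
\emph{A Gepner stability condition on every smooth quintic threefold},
preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem[Orl09]{Orl09}
D.~Orlov,
\emph{Derived categories of coherent sheaves and triangulated categories of
singularities},
in: Algebra, Arithmetic, and Geometry, Vol.~II, Progr. Math. \textbf{270},
Birkh\"auser, 2009, 503--531. Numbering as in the arXiv version.

\bibitem[PY22]{PY22}
L.~Pertusi and S.~Yang,
\emph{Some remarks on Fano threefolds of index two and stability conditions},
Int. Math. Res. Not. IMRN (2022).

\bibitem[Tod14]{Tod14}
Y.~Toda,
\emph{Gepner type stability conditions on graded matrix factorizations},
Algebr. Geom. \textbf{1} (2014), 613--665.

\bibitem[Tod16]{Tod16}
Y.~Toda,
\emph{Gepner type stability condition via Orlov/Kuznetsov equivalence},
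Int. Math. Res. Not. IMRN (2016); arXiv:1308.3791.

\bibitem[Wal05]{Wal05}
J.~Walcher,
\emph{Stability of Landau--Ginzburg branes},
J. Math. Phys. \textbf{46} (2005), 082305.

\bibitem[Wu26]{Wu26}
D.~Wu,
\emph{Construction of stability conditions on some Kuznetsov components},
arXiv:2611.02388.

\end{thebibliography}

\end{document}
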